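\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{^{\rm t}}
\newcommand{\bM}{\mathbf M}\newcommand{\bH}{\mathbf H}\newcommand{\bT}{\mathbf T}
\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}\newcommand{\vu}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}\newcommand{\vy}{\mathbf y}\newcommand{\vz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{Linear-fractional branching processes with countably many types: the recurrence criterion without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Sagitov classified the mean matrix of a linear-fractional branching process with countably many types by the Malthusian parameter and the mean age at childbearing, and found the limit of its scaled powers. We give a short proof of the whole theorem from the definitions. A geometric series yields the convergence parameter and the recurrence criterion, and a cancellation of positive against negative mass yields the limit. Neither the renewal theorem nor Perron-Frobenius theory is used.
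\end{abstract}
\end{frontmatter}

\section{Introduction}

The growth of a multi-type Bienaym\'e-Galton-Watson (BGW) process is governed by the powers of its mean matrix. With infinitely many types, the behaviour of these powers depends on recurrence properties that are seldom easy to check. The linear-fractional processes of Sagitov \cite{Sa} form a class where they can be read off the parameters.

Such a process is given by a sub-stochastic matrix $\bH=(h_{ij})_{i,j\ge1}$, a probability vector $\vg$, and a number $m>0$. A particle of type $i$ has a first daughter of type $j$ with probability $h_{ij}$, and is childless with the remaining probability. A first daughter is followed by a geometric number of sisters, $m$ on average, whose types are drawn independently from $\vg$. The mean matrix is therefore
\begin{equation}\label{mean}
\bM=\bH+\va\tr\vg,\qquad \va\tr=m\bH\one\tr .
\end{equation}
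Here vectors are rows, ${\rm t}$ denotes transposition, and $\one=(1,1,\ldots)$.

Section \ref{Scmj} introduces the parameters needed in Section \ref{Scl} to state the main theorem of \cite{Sa}, our Theorem \ref{main}. The original proof finds a closed formula for the matrix series $\sum_ns^n\bM^n$, extracts its coefficients by the Erd\H os-Feller-Pollard renewal theorem \cite{EFP}, and disposes of a remainder term. It also draws on the Perron-Frobenius theory of countable matrices \cite{ES,VJ}. The closest later proofs, by Lindo and Sagitov \cite{LS} and by Sagitov \cite{Sa2}, treat general type spaces and again apply the renewal theorem to that closed formula. For general non-negative matrices, Glynn and Desai \cite{GD} pass to a stochastic matrix and quote the convergence theorem for Markov chains.

The proof in Section \ref{Spr} needs no formula for the matrix series, and the only limit theorem behind the convergence is dominated convergence for sums. The saving comes from a feature of \eqref{mean}: in the irreducible case \emph{every} row of $\bM$ dominates a positive multiple of the same vector $\vg$. The positive and negative parts of a signed vector thus begin to cancel after a single step, which proves convergence in a few lines (Lemma \ref{Lc}). The same argument gives two complements, stated in Section \ref{Sco}.

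The ingredients have a history. Lemma \ref{Lg} is the usual decomposition of a kernel with an atom \cite{N}, and its convergent case appears in \cite{LS}. The eigenvectors are those of \cite{Sa}, and we check them directly, as is done in \cite{LS,Sa2}. The cancellation idea is Doeblin's, used here without a uniform minorization. Lemma \ref{Lc} is a special case of known stability theorems for Markov operators that overlap supports, see \cite{RPT}. Related arguments are the decay of a weighted $L^1$ distance in the entropy method \cite{MMP}, and Forr\'e's recent treatment \cite{Fo} of initial laws dominated by a multiple of the stationary one. What we contribute is the short, self-contained route to Theorem \ref{main}.

\section{Parameters of the associated CMJ-process}\label{Scmj}

Regarding each line of first daughters as one individual turns the BGW-process into a single-type Crump-Mode-Jagers (CMJ) process, see \cite[Section 3]{Sa}. We need only the tail probabilities of its life length and their generating function,
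\[
d_n=\vg\bH^n\one\tr,\qquad f(s)=\sum_{n\ge1}d_ns^n .
\]
Let $R_f\in[1,\infty]$ be the radius of convergence of $f$.

\begin{definition}\label{Dal}
Suppose $d_1>0$, and read $f(\infty)$ as $\infty$. If $mf(R_f)\ge1$, the \emph{Malthusian parameter} $\alpha$ is the real root of $mf(e^{-\alpha})=1$, and the \emph{mean age at childbearing} is
\[
\beta=m\sum_{n\ge1}nd_ne^{-\alpha n}\in(0,\infty].
\]
If $mf(R_f)<1$, we set $\alpha=-\infty$ and $\beta=\infty$.
\end{definition}

\begin{definition}
A type $j$ is a \emph{phantom} if $(\vg\bH^n)_j=0$ for every $n\ge0$.
\end{definition}

\section{Classification of the mean matrix}\label{Scl}

Inequalities and limits for vectors and matrices are meant element-wise. A vector is \emph{positive} if all its components lie in $(0,\infty)$, and $\ve_i$ is the $i$-th unit vector. Sums and products of non-negative arrays are computed in $[0,\infty]$, with $0\cdot\infty=0$, so they may be rearranged freely.

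The terminology is that of \cite{Sa} and \cite[Chapter 6]{ES}. Write $\bM^n=(m^{(n)}_{ij})$ and $\bM(s)=\sum_{n\ge0}s^n\bM^n$. The matrix $\bM$ is \emph{irreducible} if for all $i,j$ there is an $n\ge1$ with $m^{(n)}_{ij}>0$. In that case:
\begin{itemize}
\item it is \emph{aperiodic} if $\gcd\{n\ge1:m_{jj}^{(n)}>0\}=1$ for some $j$;
\item its \emph{convergence parameter} $R$ is the common radius of convergence of the elements of $\bM(s)$;
\item it is \emph{$R$-recurrent} if the diagonal elements of $\bM(R)$ are infinite, and \emph{$R$-transient} if they are finite;
\item it is \emph{$R$-positively recurrent} if it is $R$-recurrent and there are positive vectors $\vu,\vv$ with $R\bM\vu\tr=\vu\tr$, $R\vv\bM=\vv$ and $\vv\vu\tr<\infty$.
\end{itemize}

\begin{theorem}[Sagitov \cite{Sa}]\label{main}
The matrix \eqref{mean} is irreducible exactly when no type is a phantom and no row of $\bH$ is zero. In this case it is aperiodic, and
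\begin{enumerate}
\item[(i)] $R=e^{-\alpha}$ if $\alpha>-\infty$, while $R=R_f$ if $\alpha=-\infty$;
\item[(ii)] $\bM$ is $R$-recurrent if and only if $\alpha>-\infty$;
\item[(iii)] $\bM$ is $R$-positively recurrent if and only if $\beta<\infty$.
\end{enumerate}
If moreover $\beta<\infty$, then $R^n\bM^n\to\vu\tr\vv$ as $n\to\infty$, where the vectors
\[
\vu\tr=\frac{1+m}{\beta}\sum_{k\ge1}R^k\bH^k\one\tr,\qquad
\vv=\frac m{1+m}\sum_{k\ge0}R^k\vg\bH^k
\]
are positive and satisfy $\vv\vu\tr=\vv\one\tr=1$ and $\vg\vu\tr=\frac{1+m}{m\beta}$.
\end{theorem}

In \cite{Sa} aperiodicity is a hypothesis; it turns out to be automatic.

\section{Two complements}\label{Sco}

The next statement is not needed for Theorem \ref{main}; compare the Perron-Frobenius theorem of \cite{LS}. It shows in particular that (iii) remains true if $R$-positive recurrence is defined by requiring $R^nm^{(n)}_{ii}$ to have a positive limit.

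\begin{proposition}\label{comp}
Let $\bM$ be irreducible.
\begin{enumerate}
\item[(a)] If $\beta<\infty$, then $\sum_j|R^nm^{(n)}_{ij}-u_iv_j|\to0$ for every $i$. In particular, $R^n\bM^n\one\tr\to\vu\tr$.
\item[(b)] If $\beta=\infty$, then $R^n\bM^n\to0$.
\end{enumerate}
\end{proposition}

\section{Proofs of Theorem \ref{main} and Proposition \ref{comp}}\label{Spr}

\subsection{A geometric series and a cancellation argument}

For $s>0$ put $\vy(s)=\sum_{n\ge0}s^n\vg\bH^n$. Its $j$-th component vanishes exactly when $j$ is a phantom, and
\begin{equation}\label{ys}
\vy(s)\one\tr=1+f(s),\qquad s\vy(s)\va\tr=mf(s).
\end{equation}

\begin{lemma}\label{Lg}
For every $s>0$ we have $\vg\bM(s)=\vy(s)\sum_{k\ge0}(mf(s))^k$.
\end{lemma}

\begin{proof}
Multiply out $\sum_n\vg(s\bH+s\va\tr\vg)^n$. The terms with exactly $k$ factors $s\va\tr\vg$ add up to $(s\vy(s)\va\tr)^k\,\vy(s)$. Now use \eqref{ys}.
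\end{proof}

Below, $\vz^+$ and $\vz^-$ are the positive and negative parts of a vector $\vz$.

\begin{lemma}\label{Lc}
Let $\bT$ be a matrix and let $\vb,\vx,\vy$ be positive vectors such that
\[
\bT\ge\vb\tr\vg,\qquad \bT\vx\tr=\vx\tr,\qquad \vy\bT=\vy,\qquad \vg\vx\tr=1 .
\]
If $B=\vy\vx\tr$ is finite, then $\bT^n\to B^{-1}\vx\tr\vy$.
\end{lemma}

\begin{proof}
Fix $i$ and let $\vz_n=\ve_i\bT^n-B^{-1}x_i\vy$. Since $\ve_i\le\vy/y_i$ and $x_iy_i\le B$, both terms lie between $\mathbf 0$ and $\vy/y_i$, so
\begin{equation}\label{dom}
|\vz_n|\le\vy/y_i .
\end{equation}
Also $\vz_{n+1}=\vz_n\bT$ and $\vz_n\vx\tr=0$. Put
\[
\delta_n=\vz_n^+\vx\tr=\vz_n^-\vx\tr,\qquad
\varepsilon_n=\min(\vz_n^+\vb\tr,\,\vz_n^-\vb\tr).
\]
As $\bT\ge\vb\tr\vg$, both brackets in
\[
\vz_{n+1}=(\vz_n^+\bT-\varepsilon_n\vg)-(\vz_n^-\bT-\varepsilon_n\vg)
\]
are non-negative, so $\vz_{n+1}^+$ is at most the first. Multiplying by $\vx\tr$ gives
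\begin{equation}\label{drop}
\vz_{n+1}^+\vx\tr\le\vz_n^+\vx\tr-\varepsilon_n .
\end{equation}
Hence $\delta_n$ is non-increasing and $\varepsilon_n\to0$. For one of the two signs, then, $\vz_n^\pm\vb\tr\to0$ along a subsequence. Since $\vb$ is positive, $\vz_n^\pm\to\mathbf 0$ along it, and so does $\delta_n=\vz_n^\pm\vx\tr$, by \eqref{dom} and dominated convergence. By monotonicity the whole sequence $\delta_n$ tends to $0$. Since $\vx$ is positive, $\vz_n\to\mathbf 0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Irreducibility.} A zero row of $\bH$ is a zero row of $\bM$. If $j$ is a phantom, Lemma \ref{Lg} gives $(\vg\bM(s))_j=0$, so $j$ cannot be reached from a type $i$ with $g_i>0$. In either case $\bM$ is reducible. Otherwise $\va$ is positive, and
\[
m^{(n+1)}_{ij}\ge a_i(\vg\bH^n)_j,\qquad n\ge0,
\]
shows that $\bM$ is irreducible. Taking $n=0$ and $i=j$ with $g_j>0$ shows that it is aperiodic. From now on $\bM$ is irreducible; in particular $d_1>0$.

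\medskip
\emph{Statements (i) and (ii).} Fix $i,j$ and $s>0$, and choose $k$ with $c=s^k(\vg\bH^k)_i>0$. From $\bM(s)\ge s\va\tr\vg\bM(s)$ and $\vg\bM(s)\ge s^k\vg\bH^k\bM(s)$ we get
\[
sa_i\,(\vg\bM(s))_j\le\bM(s)_{ij}\le c^{-1}(\vg\bM(s))_j .
\]
Since $0<y_j(s)\le1+f(s)$, Lemma \ref{Lg} shows that $\bM(s)_{ij}$ is finite if and only if $mf(s)<1$. By Definition \ref{Dal}, the set of such $s$ is $(0,e^{-\alpha})$ when $\alpha>-\infty$, and $(0,R_f]$ when $\alpha=-\infty$. This proves (i) and (ii).

\medskip
\emph{Statement (iii).} If $\alpha=-\infty$, then $\bM$ is $R$-transient and $\beta=\infty$. So let $\alpha>-\infty$, whence $mf(R)=1$. Put $\vb=R\va$ and $\bT=R\bM=R\bH+\vb\tr\vg$, and define
\[
\vx\tr=\sum_{n\ge0}R^n\bH^n\vb\tr=m\sum_{n\ge1}R^n\bH^n\one\tr,\qquad \vy=\vy(R).
\]
By \eqref{ys}, the vector $\vy$ is positive, $\vy\one\tr=(1+m)/m$, and $\vy\vb\tr=1$. Next,
\[
R^k\vg\bH^k\vx\tr=m\sum_{n>k}d_nR^n\le1,\qquad k\ge0 .
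\]
As there are no phantoms, this makes $\vx$ finite, and it is positive because $\vx\ge\vb$. The case $k=0$ gives $\vg\vx\tr=1$, and summing over $k$ gives $\vy\vx\tr=\beta$. Finally,
\[
\bT\vx\tr=R\bH\vx\tr+\vb\tr=\vx\tr,\qquad \vy\bT=R\vy\bH+\vg=\vy .
\]
Thus $\beta<\infty$ implies $R$-positive recurrence.

Conversely, let $\tilde\vx,\tilde\vy$ be any positive vectors with $\bT\tilde\vx\tr=\tilde\vx\tr$ and $\tilde\vy\bT=\tilde\vy$. Iterating $\tilde\vx\tr=(\vg\tilde\vx\tr)\vb\tr+R\bH\tilde\vx\tr$ gives $\tilde\vx\ge(\vg\tilde\vx\tr)\vx$, and likewise $\tilde\vy\ge(\tilde\vy\vb\tr)\vy$. So $\tilde\vy\tilde\vx\tr$ is at least a positive multiple of $\beta$, and it can be finite only if $\beta$ is.

\medskip
\emph{The limit.} If $\beta<\infty$, Lemma \ref{Lc} gives $R^n\bM^n\to\beta^{-1}\vx\tr\vy$. The vectors in the theorem are $\vu=\frac{1+m}{m\beta}\vx$ and $\vv=\frac m{1+m}\vy$, so this limit is $\vu\tr\vv$. The three normalizations are the identities $\vy\vx\tr=\beta$, $\vy\one\tr=(1+m)/m$ and $\vg\vx\tr=1$ obtained above. \qed

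\subsection{Proof of Proposition \ref{comp}}

Part (a) follows from \eqref{dom} by dominated convergence, because $\vy\one\tr<\infty$.

In part (b), if $\alpha=-\infty$, the series $\bM(R)$ converges and its terms tend to zero. Let $\alpha>-\infty$ and keep $\bT,\vb,\vx,\vy$ as above, now with $\vy\vx\tr=\infty$. Fix $i$ and $c>0$, put $\vz_n=\ve_i\bT^n-c\vy$, and define $\varepsilon_n$ as in Lemma \ref{Lc}. We still have $\vz_{n+1}=\vz_n\bT$, with $|\vz_n|$ bounded by a multiple of $\vy$, so \eqref{drop} holds. Since $\vz_0^+\vx\tr\le x_i$, it gives $\varepsilon_n\to0$.

Choose $N$ with $c\sum_{j\le N}y_jx_j\ge x_i+1$. As $\ve_i\bT^n\vx\tr=x_i$, we have $\sum_{j\le N}(\vz_n^-)_jx_j\ge1$, and hence
\[
\vz_n^-\vb\tr\ge\min_{j\le N}b_j/x_j>0\qquad\text{for all }n .
\]
Therefore $\varepsilon_n\to0$ forces $\vz_n^+\vb\tr\to0$, so that $\limsup_nR^nm^{(n)}_{ij}\le cy_j$ for every $j$. Let $c\downarrow0$. \qed

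\begin{thebibliography}{99}
\bibitem{EFP} P. Erd\H os, W. Feller, H. Pollard, A property of power series with positive coefficients, Bull. Amer. Math. Soc. 55 (1949) 201--204.
\bibitem{Fo} P. Forr\'e, A direct route to Markov chain convergence via asymptotic equivalence with the target, arXiv:2608.03353 (2026).
\bibitem{GD} P.W. Glynn, P.Y. Desai, A probabilistic proof of the Perron-Frobenius theorem, arXiv:1808.04964 (2018).
\bibitem{LS} A. Lindo, S. Sagitov, General linear-fractional branching processes with discrete time, Stochastics 90 (2018) 364--378; arXiv:1510.06859.
\bibitem{MMP} P. Michel, S. Mischler, B. Perthame, General relative entropy inequality: an illustration on growth models, J. Math. Pures Appl. 84 (2005) 1235--1260.
\bibitem{N} E. Nummelin, General Irreducible Markov Chains and Non-negative Operators, Cambridge University Press, 1984.
\bibitem{RPT} R. Rudnicki, K. Pich\'or, M. Tyran-Kami\'nska, Markov semigroups and their applications, in: Dynamics of Dissipation, Lecture Notes in Physics 597, Springer, 2002, 215--238.
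\bibitem{Sa} S. Sagitov, Linear-fractional branching processes with countably many types, Stochastic Process. Appl. 123 (2013) 2940--2956; arXiv:1111.4689.
\bibitem{Sa2} S. Sagitov, Perron-Frobenius theory for kernels and Crump-Mode-Jagers processes with macro-individuals, arXiv:1708.02636 (2017).
\bibitem{ES} E. Seneta, Non-negative Matrices and Markov Chains, 2nd ed., Springer, 1981.
\bibitem{VJ} D. Vere-Jones, Ergodic properties of nonnegative matrices I, Pacific J. Math. 22 (1967) 361--386.
\end{thebibliography}
\end{document}
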